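# Exact constants and exact rates in the best rational approximation of delay systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well a stable linear delay system can be approximated by a stable system of order $n$. For a system with one dominant delay we find the best error in $H^p$, $2\le p\le\infty$, together with its asymptotic constant. In particular, the best $H^\infty$ error is asymptotically equal to the first neglected Hankel singular value. For any finite number of delays we find the exact order of the best $L^p$ error of the impulse response, $1\le p\le\infty$. This order changes its form at $p=2$. The results cover dead-time systems and exponentially stable retarded systems with discrete delays.

**Keywords:** Delay systems, Model reduction, Rational approximation, Hankel singular values, Exponential sums.

## 1 Introduction

Delays occur in models of transport, communication and process control. They make the transfer function irrational, so that a finite-dimensional approximation is usually needed before simulation or design. The basic example is $G(s)=e^{-sT}R(s)$, where $R$ is stable and rational, with $R(s)\sim as^{-r}$ at infinity.

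The classical tools are Hankel-norm approximation and balanced truncation [1, 8, 9], and rational approximation of the delay itself [11, 14]. Every approximant of order $n$ has $H^\infty$ error at least $\sigma_{n+1}$, the $(n+1)$-st Hankel singular value. Glover, Lam and Partington proved that $\sigma_n\sim|a|(T/\pi n)^r$ and that the order $n^{-r}$ is attainable in $H^\infty$ [10, 11]. They also studied the $L^2$ error [12]. The determination of optimal convergence rates for this class is the subject of Partington's Problem 1.6 in the collection of unsolved problems [16].

The discrete-time delay has received renewed attention. Lower bounds for its $H^2$ approximation are given in [3, 7], and the bound in [7] is matched up to a constant factor by a filter with equally spaced poles. To our knowledge, the best asymptotic constant for $e^{-sT}R(s)$ has not been found in either $H^2$ or $H^\infty$, and the optimal time-domain rates for $p>2$ are unknown. We address the following problem.

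**Problem 1 (Optimal approximation of a delay system).** For a stable delay system $G$ and stable approximants of order $n\to\infty$,

1. find the best $H^p$ error with its asymptotic constant, and decide whether the bound $\sigma_{n+1}$ is asymptotically attained in $H^\infty$;
2. find the exact order of the best $L^p$ error of the impulse response. □

We solve the first part for $2\le p\le\infty$ and for systems with one dominant delay, which include every $e^{-sT}R(s)$. The best error is asymptotic to
$$\big(\pi(rp-1)\big)^{-1/p}\,|a|\,\Big(\frac{T}{\pi n}\Big)^{r-1/p}.$$
Thus the Hankel bound is attained in the limit.

We solve the second part for any finite number of delays. For $p\le2$ the order is $n^{-r+1-1/p}$. For $p>2$ it is $n^{-r+1/2}$, with an extra factor $\log n$ when $r=1$. The latter orders are smaller, by a power of $n$, than the error obtained by cutting off frequencies above $n$.

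With several dominant delays we obtain the exact orders but not the constants. We make no claim about the rate of balanced truncation.

Several ingredients have earlier sources. Equally spaced poles on a vertical line appear in numerical Laplace inversion [6] and, in discrete form, in [7]. The coefficients of our models are moments of the system, obtained from a forced response as in [2]. The gain from sparse frequencies for $p>2$ is known in periodic approximation [4, 5]. To obtain it on the half-line we use Maurey's sampling argument [17] and partial colourings [13, 18].

Section 2 specifies the class of systems and recalls two results that we use. Section 3 constructs the reduced order models. Section 4 proves the lower bounds and solves Problem 1. Examples and conclusions follow in Sections 5 and 6, and a sparsification lemma is proved in the Appendix.

**Notation.** Transfer functions are written in capitals and their impulse responses in lower case. $\mathcal R_n$ is the set of real, stable, strictly proper rational functions of degree at most $n$. We put $\|G\|_{H^p}^p=\frac1{2\pi}\int|G(i\omega)|^pd\omega$, and $\|g\|_p$ is the norm in $L^p(0,\infty)$. The best errors are
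$$E_n(G;H^p)=\inf_{\widehat G\in\mathcal R_n}\|G-\widehat G\|_{H^p},\qquad E_n(G;L^p)=\inf_{\widehat G\in\mathcal R_n}\|g-\widehat g\|_p .$$
The Fourier transform is $\mathcal Fu(\omega)=\int u(t)e^{-i\omega t}dt$, and $s_1\ge s_2\ge\dots$ denote singular values. Constants in $\lesssim$ and $\asymp$ may depend on the system, on $p$ and on fixed auxiliary parameters, but not on the order or the bandwidth of an approximant.

## 2 Preliminaries

### 2.1 Delay systems

Let $r\ge1$ be an integer. Put $\rho(t)=t^{r-1}e^{-t}/(r-1)!$ for $t>0$ and $\rho(t)=0$ otherwise. The Laplace transform of $\rho$ is $(s+1)^{-r}$.

**Assumption 1.** The transfer function is real and has the form $G=G_0+G_*+G_1$, where $G_0$ is stable, strictly proper and rational, and
$$G_*(s)=\sum_{j=1}^J\frac{a_je^{-sT_j}}{(s+1)^r},\qquad J\ge1,\quad 0<T_1<\dots<T_J,\quad a_j\in\mathbb R\setminus\{0\}.$$
For some $\beta\in(0,1)$, the function $G_1$ is analytic on $\operatorname{Re}s\ge-\beta$ and satisfies $|G_1(s)|\lesssim(1+|s|)^{-r-1}$ there.

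We call $T_1,\dots,T_J$ the *dominant delays*. The function $e^{-sT}R(s)$ satisfies Assumption 1 with $J=1$, $T_1=T$ and $a_1=a$. Internal delays are covered as well.

**Proposition 1.** Let $G(s)=e^{-sh}C(sI-A(s))^{-1}B$, where $A(s)=A_0+\sum_{i=1}^mA_ie^{-sh_i}$, $h\ge0$ and $h_i>0$, describe a real, exponentially stable, single-input single-output retarded system. If $G$ is not rational, then it satisfies Assumption 1.

*Proof.* Choose $\beta\in(0,1)$ such that $sI-A(s)$ is invertible for $\operatorname{Re}s\ge-\beta$. Since $A(s)$ is bounded on this half-plane, for large $|s|$ we have the Neumann series
$$G(s)=\sum_{l\ge0}\frac{M_l(s)}{(s+1)^{l+1}},\qquad M_l(s)=e^{-sh}C(I+A(s))^lB.$$
If every $M_l$ is constant, then $G(s)=C(sI-A(0))^{-1}B$ is rational. Otherwise let $M_{r-1}$ be the first nonconstant one. It is a constant plus a sum $\sum_ja_je^{-sT_j}$, which defines $G_*$. The remaining terms with $l<r$ define $G_0$, and the rest is $O(|s|^{-r-1})$. ∎

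Assumption 1 is in force from now on.

### 2.2 Widths and partial colourings

The first result is needed only for the logarithmic lower bound when $r=1$.

**Theorem 1** [15]. Let $2<p<\infty$. There is $c_p>0$ with the following property. For every subspace $X\subset L^p(0,1)$ of dimension at most $n$, $n\geq 2$, some absolutely continuous $f$ with $\int_0^1|f'|\le1$ has $\operatorname{dist}(f,X)\ge c_pn^{-1/2}\log n$. □

**Theorem 2** [13, Theorem 4]. Let $v_j\in\mathbb R^L$ and $c_j\ge0$ be at most countably many vectors and numbers, with $\sum_je^{-c_j^2/16}\le L/16$. Then there is $y\in[-1,1]^L$ such that $|\langle y,v_j\rangle|\le c_j\|v_j\|_2$ for all $j$, and $|y_i|=1$ for at least $L/2$ indices $i$. □

In [13] the family is finite and the last condition reads $|y_i|\ge1-\varepsilon$, with $\varepsilon>0$ arbitrary. The form above follows by compactness.

## 3 Reduced order models with poles on a vertical line

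For $\alpha,P>0$ we write
$$\omega_k=2\pi k/P,\qquad\lambda_k=-\alpha+i\omega_k,\qquad k\in\mathbb Z.$$
The models in this section have poles at the points $\lambda_k$, with residues given by the values of the transfer function there.

### 3.1 The regular part

We first show that $G_0+G_1$ requires only $o(n)$ states.

**Lemma 1.** There are integers $m_n=o(n)$ and functions $K_n\in\mathcal R_{m_n}$ such that the impulse response $z_n$ of $G_0+G_1-K_n$ satisfies
$$\|z_n\|_1+\|z_n\|_2=o(n^{-r}),\qquad\|z_n\|_\infty=o(n^{1/2-r}).$$

*Proof.* We include $G_0$ in $K_n$ and approximate $G_1$. Its impulse response $g_1$ is continuous, vanishes for $t\le0$, and satisfies $|g_1(t)|\lesssim e^{-\beta t}$. Take
$$\alpha=\beta/2,\qquad P=(r+1)\alpha^{-1}\log n,\qquad N=\lceil n^{1-1/(2r+2)}\rceil .$$
Poisson summation for $e^{\alpha t}g_1(t)$ gives
$$g_1(t)-\frac1P\sum_{|k|\le N}G_1(\lambda_k)e^{\lambda_kt}=e^{-\alpha t}U(t)-\sum_{l\ne0}e^{\alpha lP}g_1(t+lP),$$
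where $U(t)=P^{-1}\sum_{|k|>N}G_1(\lambda_k)e^{i\omega_kt}$. In every $L^q(0,\infty)$, the $l$-th term of the last sum has norm $O(e^{-\alpha|l|P})$. Hence that sum has norm $O(n^{-r-1})$.

The decay of $G_1$ and Parseval's identity yield
$$\sup|U|\lesssim(N/P)^{-r},\qquad\|U\|_{L^2(0,P)}\lesssim(N/P)^{-r-1/2}.$$
Summing over periods, and using the Cauchy–Schwarz inequality for the $L^1$ norm, we get
$$\|e^{-\alpha t}U\|_1+\|e^{-\alpha t}U\|_2\lesssim(N/P)^{-r-1/2}.$$
With our choice of $N$ and $P$, we have $(N/P)^{-r-1/2}=o(n^{-r})$ and $(N/P)^{-r}=o(n^{1/2-r})$. The order used for $G_1$ is at most $2N+1=o(n)$. ∎

**Remark 1.** In each norm $Y$ that we consider,
$$E_{n+m_n}(G_*;Y)-\|z_n\|_Y\le E_n(G;Y)\le E_{n-m_n}(G_*;Y)+\|z_n\|_Y .$$
By interpolation and the Hausdorff–Young inequality, $\|z_n\|_Y=o(n^{-r})$ for $Y=L^p$, $p\le2$, and for $Y=H^p$, $p\ge2$. For $Y=L^p$, $p\ge2$, it is $o(n^{1/2-r})$. These terms are negligible against all the rates in Section 4. It therefore suffices to prove those rates, and their constants, for $G=G_*$. □

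### 3.2 A single delay

Fix $P>T>0$ and $\theta\in(0,1)$. Let $\chi$ be a smooth even function with $0\le\chi\le1$, equal to $1$ on $[-\theta,\theta]$ and to $0$ outside $(-1,1)$. For $\Omega\ge1$ define the real function $\psi_\Omega$ by
$$\mathcal F\psi_\Omega(\omega)=\big(1-\chi(\omega/\Omega)\big)(i\omega)^{-r}.\tag{1}$$
Then $\psi_\Omega(t)=\Omega^{1-r}\psi_1(\Omega t)$.

The function $\psi_1$ is bounded near the origin. For $r\ge2$ its transform is integrable, and for $r=1$ it differs from $\frac12\operatorname{sgn}t$ by a smooth function. All derivatives of $\mathcal F\psi_1$ of positive order are integrable. Hence, for every $M$,
$$|\psi_\Omega(t)|\le C_M\,\Omega^{1-r}(1+\Omega|t|)^{-M}.\tag{2}$$

The next result shows that about $P\Omega/\pi$ states remove the frequencies below $\Omega$ from the error.

**Proposition 2.** Let $F(s)=e^{-sT}(s+1)^{-r}$, let $\Omega$ be large, and put $\alpha=2(r+1)P^{-1}\log\Omega$. Let $Q$ be the principal part of $F(s)/(1-e^{-(s+\alpha)P})$ at $s=-1$, and define
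$$\widehat F(s)=Q(s)+\frac1P\sum_k\chi\Big(\frac{\omega_k}{\Omega}\Big)\frac{F(\lambda_k)}{s-\lambda_k}.\tag{3}$$
Then $\widehat F$ is real and stable, of degree at most $P\Omega/\pi+r+1$. For almost every $t>0$,
$$f(t)-\widehat f(t)=\psi_\Omega(t-T)+d(t),\qquad\|d\|_q\lesssim\Omega^{-r-1/q}\log\Omega\quad(1\le q\le\infty).\tag{4}$$

*Proof.* We may assume $2\le\alpha\le\Omega$. Reality, stability and the degree bound follow from (3). Write $\tau=t-T$, so that $\tau>-T>-P$ and $f(t)=\rho(\tau)$.

*Step 1: an identity for the error.* Consider the $P$-periodic, locally square integrable function
$$\Phi(\tau)=\frac1P\sum_k(\lambda_k+1)^{-r}e^{i\omega_k\tau}.$$
In the sense of distributions,
$$\Big(\frac d{d\tau}+1\Big)^r\big(e^{-\alpha\tau}\Phi\big)=\sum_{j\in\mathbb Z}e^{-\alpha jP}\delta_{jP}.$$
Since $\rho$ is a fundamental solution of this operator, there is a polynomial $b$ of degree less than $r$ such that
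$$\sum_{j\ge0}e^{-\alpha jP}\rho(\tau-jP)=b(\tau)e^{-\tau}+e^{-\alpha\tau}\Phi(\tau),\qquad\tau>-P.\tag{5}$$

Take Laplace transforms over $t>0$. The left side gives $F(s)/(1-e^{-(s+\alpha)P})$. The last term gives a meromorphic function whose poles lie among the $\lambda_k$, and these differ from $-1$. Thus $b(\tau)e^{-\tau}$ is the impulse response of $Q$.

Define $v$ by
$$\mathcal Fv(\omega)=\big(1-\chi(\omega/\Omega)\big)(1-\alpha+i\omega)^{-r},$$
and let $V(\tau)=\sum_{l\in\mathbb Z}v(\tau-lP)$. Estimate (7) below shows that $v$ is integrable. The Fourier coefficients of $V$ are therefore those of $\Phi$ multiplied by $1-\chi(\omega_k/\Omega)$. Subtracting $\widehat f$ from (5) gives
$$f(t)-\widehat f(t)=e^{-\alpha\tau}V(\tau)-\sum_{j\ge1}e^{-\alpha jP}\rho(\tau-jP).\tag{6}$$

*Step 2: the main term.* The function $\mathcal Fv-\mathcal F\psi_\Omega$ is supported in $|\omega|\ge\theta\Omega$. We have
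$$(1-\alpha+i\omega)^{-r}-(i\omega)^{-r}=-r\int_0^{1-\alpha}(y+i\omega)^{-r-1}dy,\qquad|y+i\omega|\ge|\omega|.$$
Hence the $j$-th derivative of $\mathcal Fv-\mathcal F\psi_\Omega$ is $O(\alpha|\omega|^{-r-1-j})$. Integration by parts and (2) give, for every $M$,
$$|v(\tau)-\psi_\Omega(\tau)|\lesssim\frac{\alpha\Omega^{-r}}{(1+\Omega|\tau|)^{M}},\qquad|v(\tau)|\lesssim\frac{\Omega^{1-r}}{(1+\Omega|\tau|)^{M}}.\tag{7}$$

For large $\Omega$ we have $\alpha T\le(2r+3)\log(1+\Omega T)$. By concavity of the logarithm, $e^{\alpha x}\le(1+\Omega x)^{2r+3}$ for $0\le x\le T$. Consequently
$$|e^{-\alpha\tau}-1|\le\alpha|\tau|(1+\Omega|\tau|)^{2r+3}\qquad\text{for all }\tau\ge-T.$$
Together with (7), this yields
$$|e^{-\alpha\tau}v(\tau)-\psi_\Omega(\tau)|\lesssim\Omega^{-r}\log\Omega\,(1+\Omega|\tau|)^{-2},\qquad\tau\ge-T.\tag{8}$$

*Step 3: the other periods.* Suppose first that $-T\le\tau\le P/2$. The distance from $\tau$ to a nonzero multiple of $P$ is at least $\min(P-T,P/2)$. By (7), $V-v=O(\Omega^{-M})$ for every $M$, while $e^{-\alpha\tau}\le\Omega^{2r+2}$.

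For $\tau>P/2$, the function $V-v$ is uniformly bounded, and $e^{-\alpha\tau}\lesssim\Omega^{-r-1}e^{-\tau}$. In both cases
$$e^{-\alpha\tau}|V(\tau)-v(\tau)|\lesssim\Omega^{-r-1}e^{-\tau}.$$

Finally, $\rho(x)\lesssim e^{-x/2}$, so the sum in (6) is $O(\Omega^{-2r-2}e^{-\tau/2})$. These two bounds and (8) prove (4). ∎

**Algorithm 1** (A model of order $n$ for $e^{-sT}(s+1)^{-r}$).

1. Choose $P>T$ close to $T$, and a cutoff $\chi$ with $\theta$ close to $1$.
2. Set $\Omega=\pi(n-r-1)/P$ and $\alpha=2(r+1)P^{-1}\log\Omega$.
3. Evaluate $F(\lambda_k)$ for $|\omega_k|<\Omega$, and compute $Q$.
4. Form the model (3). □

The residues in (3) grow at most polynomially in $n$. The algorithm is designed for asymptotic optimality, and we do not assess it at low orders.

## 4 Optimal approximation errors

Throughout this section $T=T_1$, $a=a_1$, and
$$\delta=\min(T_1,T_2-T_1),$$
with $\delta=T$ when $J=1$. On the interval $(0,T+\delta)$ we have $g_*(t)=a\rho(t-T)$.

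### 4.1 The frequency domain

We begin with the first part of Problem 1. Put $c_{r,p}=(\pi(rp-1))^{-1/p}$ for $2\le p<\infty$, and $c_{r,\infty}=1$.

**Proposition 3.** For $2\le p\le\infty$,
$$E_n(G_*;H^p)\ge(1+o(1))\,c_{r,p}\,|a|\Big(\frac{\delta}{\pi n}\Big)^{r-1/p}.$$

*Proof.* For an impulse response $h\in L^1\cap L^2$, define the Hilbert–Schmidt operator
$$(W_hu)(t)=\int_0^\delta h(T+t-x)u(x)\,dx\qquad\text{on }L^2(0,\delta).$$
We first prove the inequalities, of Berezin type,
$$s_1(W_h)\le\|H\|_{H^\infty},\qquad\sum_ks_k(W_h)^p\le\delta\,\|H\|_{H^p}^p\quad(p<\infty).\tag{9}$$

Let $(u_k,w_k)$ be the Schmidt pairs of $W_h$, extended by zero, and put
$$\mu_k=\frac{|\mathcal Fu_k|^2+|\mathcal Fw_k|^2}{4\pi}.$$
Each $\mu_k$ is a probability density. Bessel's inequality, applied to $e^{i\omega t}\in L^2(0,\delta)$, gives $\sum_k\mu_k(\omega)\le\delta/2\pi$. By Plancherel's theorem,
$$s_k(W_h)=|\langle W_hu_k,w_k\rangle|\le\int|H(i\omega)|\,\mu_k(\omega)\,d\omega.$$
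This proves the first inequality in (9). Jensen's inequality and summation over $k$ prove the second.

Next, $W_{g_*}=a\mathcal V$, where $\mathcal Vu(t)=\int_0^t\rho(t-x)u(x)dx$ is a right inverse of $(d/dt+1)^r$. Let $\mathcal V_{\rm per}$ be the inverse of the same differential operator with periodic boundary conditions on $(0,\delta)$. The range of $\mathcal V-\mathcal V_{\rm per}$ consists of solutions of the homogeneous equation, so its rank is at most $r$.

The operator $\mathcal V_{\rm per}$ is normal, with eigenvalues $(1+2\pi il/\delta)^{-r}$, $l\in\mathbb Z$. Therefore
$$s_k(\mathcal V_{\rm per})\ge(1+\pi k/\delta)^{-r}.$$
If $\widehat G\in\mathcal R_n$ has a realization $(A,B,C)$ of order at most $n$, then $W_{\widehat g}$ has kernel $Ce^{At}e^{A(T-x)}B$ and rank at most $n$. Hence
$$s_k(W_{g_*-\widehat g})\ge|a|\Big(1+\frac{\pi(k+n+r)}{\delta}\Big)^{-r}.\tag{10}$$

For $p=\infty$, take $k=1$ in (10) and use (9). For $p<\infty$, the same two estimates give
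$$\|G_*-\widehat G\|_{H^p}^p\ge\frac{|a|^p}{\delta}\sum_{k>n+r}\Big(1+\frac{\pi k}\delta\Big)^{-rp}\sim\frac{|a|^p}{\pi(rp-1)}\Big(\frac{\delta}{\pi n}\Big)^{rp-1}.\qquad∎$$

The models of Section 3 attain this bound when there is one dominant delay.

**Theorem 3.** Let Assumption 1 hold and let $2\le p\le\infty$.

1. If $J=1$, then
$$E_n(G;H^p)\sim c_{r,p}\,|a|\Big(\frac{T}{\pi n}\Big)^{r-1/p}.$$
2. For every $J$, we have $E_n(G;H^p)\asymp n^{-r+1/p}$.

*Proof.* By Remark 1 we may take $G=G_*$. Both lower bounds follow from Proposition 3.

*Proof of Statement (1).* Let $\widehat F$ be the model (3) with $\Omega=\pi(n-r-1)/P$. Extend $f-\widehat f$ by zero to $t<0$. Then (4) remains valid on the whole line, since by (2) the part of $\psi_\Omega(t-T)$ on $t<0$ is $O(\Omega^{-M})$ in every $L^q$, for every $M$.

Use (1) for the first term in (4), and the Hausdorff–Young inequality with $1/q=1-1/p$ for the second. Since $0\le\chi\le1$ and $\chi=1$ on $[-\theta,\theta]$,
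$$\|F-\widehat F\|_{H^p}\le c_{r,p}(\theta\Omega)^{-r+1/p}+O\big(\Omega^{-r-1+1/p}\log\Omega\big).$$
As $G_*=aF$, it follows that
$$\limsup_{n\to\infty}\,n^{r-1/p}E_n(G_*;H^p)\le c_{r,p}\,|a|\Big(\frac{P}{\pi\theta}\Big)^{r-1/p}.$$
Now let $P\downarrow T$ and $\theta\uparrow1$.

*Proof of Statement (2).* Apply Statement (1) to each term of $G_*$, with order $\lfloor n/J\rfloor$, and add the approximants. ∎

**Corollary 1.** If $J=1$, then $E_n(G;H^\infty)/\sigma_{n+1}(G)\to1$.

*Proof.* Here $\delta=T$. After the substitution $x\mapsto T-x$, the operator $W_{g_*}$ is a compression of the Hankel operator of $G_*$. Thus (10), with $n=0$, gives $\sigma_k(G_*)\ge(1+o(1))|a|(T/\pi k)^r$. By Lemma 1,
$$\sigma_{n+1}(G)\ge\sigma_{n+1+m_n}(G_*)-\|z_n\|_1\ge(1+o(1))|a|(T/\pi n)^r.$$
The claim follows from $\sigma_{n+1}(G)\le E_n(G;H^\infty)$ and Theorem 3. ∎

### 4.2 The time domain

We turn to the second part of Problem 1. Define
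$$\varepsilon_n(r,p)=\begin{cases}n^{-r+1-1/p},&1\le p\le2,\\[2pt] n^{-r+1/2},&2<p\le\infty,\ r\ge2,\\[2pt] n^{-1/2}\log n,&2<p<\infty,\ r=1.\end{cases}$$
In the omitted case $r=1$, $p=\infty$, the impulse response has a jump, so the error does not tend to zero.

**Proposition 4.** In all three cases, $E_n(G_*;L^p)\gtrsim\varepsilon_n(r,p)$.

*Proof.* Let $\widehat G\in\mathcal R_n$ and put $\eta=\|g_*-\widehat g\|_p$. For each $x\in[0,\delta]$,
$$\|a\rho(t-x)-\widehat g(T+t-x)\|_{L^p(0,\delta)}\le\eta,$$
where the norm is taken in $t$. The functions $e^t\widehat g(T+t-x)$ all lie in one space $X$ of dimension at most $n$. Multiplying by $(r-1)!\,e^{t-x}/a$ gives
$$\operatorname{dist}_{L^p(0,\delta)}\big((t-x)_+^{r-1},X\big)\lesssim\eta\qquad(0\le x\le\delta),\tag{11}$$
where $(t-x)^0_+$ denotes the indicator of $t>x$.

Suppose first that $p\le2$. We use the classical width argument for the octahedron. Put $h=\delta/(2nr)$ and $x_i=(i-1)rh$, and consider
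$$b_i(t)=\sum_{l=0}^r(-1)^l\binom rl(t-x_i-lh)_+^{r-1},\qquad i=1,\dots,2n.$$
These B-splines are supported in the non-overlapping intervals $[x_i,x_i+rh]$, and they have a common norm $\kappa\asymp h^{r-1+1/p}$. By (11), each lies within $O(\eta)$ of $X$.

Choose $\varphi_i$ of norm one in the dual of $L^p$, supported in the $i$-th interval, with $\int b_i\varphi_i=\kappa$. The map $Su=(\int u\varphi_i)_{i\le2n}$ is a contraction from $L^p$ into $\ell_p^{2n}$, and hence into $\ell_2^{2n}$. It sends $b_i$ to $\kappa e_i$. Since $\dim SX\le n$,
$$\sum_{i=1}^{2n}\operatorname{dist}_{\ell_2}(e_i,SX)^2\ge n.$$
One of these distances is at least $2^{-1/2}$. Therefore $\eta\gtrsim\kappa\asymp n^{-r+1-1/p}$.

If $p>2$, then (11) implies the same estimate in $L^2(0,\delta)$. The preceding argument gives $\eta\gtrsim n^{-r+1/2}$.

Finally, let $r=1$ and $2<p<\infty$. An absolutely continuous function has the representation
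$$u(t)=u(0)+\int_0^\delta u'(x)(t-x)_+^0\,dx.$$
By (11) and Minkowski's inequality, every such $u$ with $\int|u'|\le1$ lies within $O(\eta)$ of the sum of $X$ and the constants. After rescaling the interval, Theorem 1 gives $\eta\gtrsim n^{-1/2}\log n$. ∎

For $p>2$, the error (4) is too concentrated near $t=T$ to match this bound. We correct it with $O(n)$ further poles, taken sparsely from a much wider frequency range.

**Theorem 4.** Let Assumption 1 hold, with any $J$. In all three cases,
$$E_n(G;L^p)\asymp\varepsilon_n(r,p).$$

*Proof.* The lower bound follows from Proposition 4 and Remark 1. For the upper bound it suffices, by Remark 1 and linearity, to approximate one function $e^{-sT}(s+1)^{-r}$ with error $O(\varepsilon_n)$ and order $O(n)$.

Apply Proposition 2 with $P=2T$, $\theta=1/2$ and $\Omega=n$. If $p\le2$, then (2) and (4) already give the error $O(n^{1-r-1/p})$.

Let $p>2$, and write $\tau=t-T\ge-T$. By (4), $\|d\|_p\lesssim n^{-r}\log n$. By (2),
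$$|(1-e^{-\tau})\psi_n(\tau)|\lesssim n^{-r}(1+n|\tau|)^{-2}.$$
Both terms are negligible, so it remains to approximate $e^{-\tau}\psi_n(\tau)$ in $L^p(-T,\infty)$. Each function $e^{-\tau}\cos(\omega\tau+\phi)$ is, as a function of $t>0$, the impulse response of an element of $\mathcal R_2$. We may therefore use $O(n)$ such functions.

*The case $r=1$, $p<\infty$.* Put $N=n^p$. By (2),
$$\|e^{-\tau}\psi_N\|_{L^p(-T,\infty)}\lesssim N^{-1/p}=n^{-1}.$$
By (1), the Fourier transform of $\psi_n-\psi_N$ is supported in $n/2\le|\omega|\le N$ and has $L^1$ norm $O(\log n)$. Lemma A.1(1), with $m=n$, approximates $e^{-\tau}(\psi_n-\psi_N)$ with error $O(n^{-1/2}\log n)$.

*The case $r\ge2$.* Put $\ell=\lceil\log_2n\rceil$ and decompose
$$\psi_n=\sum_{j=0}^{\ell-1}\big(\psi_{2^jn}-\psi_{2^{j+1}n}\big)+\psi_{2^\ell n}.$$
The last term is uniformly $O(n^{2-2r})$, and hence $O(n^{1/2-r})$.

The $j$-th difference has Fourier transform supported in $|\omega|\le2^{j+1}n$, with $L^1$ norm $O((2^jn)^{1-r})$. Apply Lemma A.1(2) to it with $m=\lceil2^{-j/2}n\rceil$. The total number of cosines is $O(n)$. The total pointwise error is at most a constant times
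$$(1+|\tau|)\,n^{1/2-r}\sum_{j\ge0}2^{-j(r-1)+j/4}\sqrt{1+j}\ \lesssim\ (1+|\tau|)\,n^{1/2-r}.$$
After multiplication by $e^{-\tau}$, this is $O(n^{1/2-r})$ in every $L^p(-T,\infty)$, including $p=\infty$. ∎

## 5 Illustrative examples

### 5.1 A first order lag with dead time

Let $G(s)=e^{-sT}/(s+1)$, so that $r=J=a=1$. The model (3) becomes
$$\widehat G(s)=\frac{e^T}{(1-e^{-(\alpha-1)P})(s+1)}+\frac1P\sum_k\chi\Big(\frac{\omega_k}\Omega\Big)\frac{e^{-\lambda_kT}}{(\lambda_k+1)(s-\lambda_k)}.$$
Theorem 3 gives
$$E_n(G;H^\infty)\sim\frac T{\pi n},\qquad E_n(G;H^2)\sim\frac1\pi\sqrt{\frac Tn}.$$
The least order needed for an $H^\infty$ tolerance $\varepsilon$ is therefore asymptotic to $T/(\pi\varepsilon)$.

### 5.2 A retarded equation

Consider $\dot x(t)=-cx(t)-bx(t-T)+u(t)$, $y=x$, with $c>|b|>0$. This system is exponentially stable, and
$$G(s)=\frac1{s+c+be^{-sT}}=\frac1{s+1}+\frac{1-c}{(s+1)^2}-\frac{be^{-sT}}{(s+1)^2}+O(|s|^{-3}).$$
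Thus $r=2$, $J=1$ and $a=-b$. We obtain
$$E_n(G;H^\infty)\sim\frac{|b|T^2}{\pi^2n^2},\qquad E_n(G;H^2)\sim\frac{|b|}{\sqrt{3\pi}}\Big(\frac T{\pi n}\Big)^{3/2}.$$
Neither constant depends on $c$.

The best uniform error of the impulse response has order $n^{-3/2}$, by Theorem 4. In contrast, (4) shows that the frequency cutoff alone leaves a uniform error of order $n^{-1}$.

## 6 Conclusions

For systems with one dominant delay we have found the best $H^p$ approximation error, $2\le p\le\infty$, with its asymptotic constant (Theorem 3). The Hankel singular value bound is asymptotically attained in $H^\infty$ (Corollary 1). The delayed part is approximated by an explicit model with poles on a vertical line (Proposition 2 and Algorithm 1).

For any finite number of delays we have found the exact orders in the frequency domain and in the time domain (Theorems 3 and 4). The constants for several dominant delays, and those in $L^p$ for general $p$, are not determined here.

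## Appendix A: Sparse trigonometric sums

**Lemma A.1.** Let $N\ge1$, and let $u$ be a real continuous function whose Fourier transform is integrable and supported in $[-N,N]$. Put $\Lambda=\frac1{2\pi}\int|\mathcal Fu|$. For every integer $m\ge1$, each of the following estimates is attained by a real linear combination $u_m$ of at most $m$ functions $\cos(\omega\tau+\phi)$.

1. For given $p<\infty$ and $T>0$,
$$\|e^{-\tau}(u-u_m)\|_{L^p(-T,\infty)}\le C_{p,T}\,\Lambda\,m^{-1/2}.$$
2. With an absolute constant $C$, for all $\tau\in\mathbb R$,
$$|u(\tau)-u_m(\tau)|\le C\Lambda\,m^{-1/2}\sqrt{\log(2+N/m)}\;(1+|\tau|).$$

*Proof.* Normalize $\Lambda=1$. By Fourier inversion,
$$u(\tau)=\int\cos(\omega\tau+\phi)\,d\mu(\omega,\phi)$$
for a probability measure $\mu$ on $[0,N]\times[0,2\pi]$.

*Proof of Statement (1).* Let $u_m$ be the average of $m$ independent cosines drawn from $\mu$. Hoeffding's inequality gives $\mathbb E|u(\tau)-u_m(\tau)|^p\le C_pm^{-p/2}$ for each $\tau$. Multiply by $e^{-p\tau}$ and integrate. Some outcome is no larger than the resulting expectation.

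*Proof of Statement (2).* For $m<64$ take $u_m=0$. Otherwise, first replace $\mu$ by a finitely supported probability measure that changes $u$ by at most $m^{-1/2}(1+|\tau|)$. We then reduce its support in steps.

Suppose the current function is
$$\sum_{i=1}^Kp_i\cos(\xi_i\tau+\phi_i),\qquad p_i>0,\quad\sum_i p_i=1,\quad\xi_i\in[0,N],\quad K>m.$$
Let $I$ index the $L=\lceil K/2\rceil$ smallest weights. Each of them is at most $2/K$. For $l\in\mathbb Z$ put
$$v_l=\big(p_i\cos(\xi_il/N+\phi_i)\big)_{i\in I},\qquad c_l=c\,(1+|l|/N),$$
where $c^2=16\log\big(64(2+N/K)\big)$. Then $\|v_l\|_2\le2K^{-1/2}$ and
$$\sum_le^{-c_l^2/16}\le e^{-c^2/16}\sum_le^{-c^2|l|/(8N)}\le(1+N)e^{-c^2/16}\le K/64.$$
Add the vector $(p_i)_{i\in I}$ with threshold zero. Since $1+K/64\le L/16$, Theorem 2 applies and gives a vector $y$. Replacing $y$ by $-y$ if necessary, at least $K/8$ of its coordinates equal $-1$.

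Replace $p_i$ by $p_i(1+y_i)$ for $i\in I$. The new weights are nonnegative and sum to one, and at most $7K/8$ of them are nonzero. The change $w$ in the function satisfies
$$|w(l/N)|\le2cK^{-1/2}(1+|l|/N),\qquad l\in\mathbb Z.$$

Choose a Schwartz function $\zeta$ whose Fourier transform equals $1$ on $[-1,1]$ and is supported in $(-\pi,\pi)$. Since $w$ has frequencies in $[-N,N]$, Poisson summation gives
$$w(\tau)=\sum_lw(l/N)\,\zeta(N\tau-l).$$
Using $|l|/N\le|\tau|+|N\tau-l|$, we conclude that
$$|w(\tau)|\lesssim K^{-1/2}\sqrt{\log(2+N/K)}\;(1+|\tau|).$$

Repeat the step until at most $m$ weights remain. The successive values of $K$ exceed $m$ and decrease at least geometrically. The errors therefore sum to the stated bound. ∎
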